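\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{\large\bf FOX COLORINGS AND THE CROSSING NUMBERS\\[1mm]
OF AMPHICHEIRAL KNOTS OF EACH SYMMETRY TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that in every sufficiently large crossing number, odd or even, each of the three amphicheiral symmetry types is realized by exponentially many hyperbolic knots. In each odd crossing number from 15 on, a theorem of Stoimenow supplied one prime knot, which is negative amphicheiral and non-invertible. Our proof needs no computer. It rests on the inequality $c\ge 3r$ between the crossing number of a knot and the mod $3$ homology rank of its double branched cover, and on a description of the minimal diagrams for which this inequality is nearly sharp.
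\end{abstract}

\tableofcontents

\section{Introduction}

This paper is devoted to the following result.

\begin{theorem}\label{main}
Let $n\ge n_0=3\cdot 10^8$. Among the hyperbolic knots of crossing number $n$ there are
\begin{itemize}
\item[(a)] at least $2^{(n-n_0)/6}$ which are negative amphicheiral and non-invertible,
\item[(b)] at least $2^{(n-n_0)/6}$ which are positive amphicheiral and non-invertible, and
\item[(c)] at least $2^{(n-n_0)/12}$ which are fully amphicheiral.
\end{itemize}
\end{theorem}

A knot is \emph{positive} (resp.\ \emph{negative}) \emph{amphicheiral} if an orientation reversing homeomorphism of $S^3$ maps it to itself and keeps (resp.\ reverses) its orientation. It is \emph{fully amphicheiral} if it is both. Thus the theorem covers all three symmetry types that an amphicheiral knot can have. In our examples the homeomorphisms are involutions.

The interest of the theorem lies in odd $n$. The amphicheiral knots known to Tait all have even crossing number. For alternating knots this was explained by Kauffman, Murasugi and Thistlethwaite \cite{Ka,Mu,Th}. The first exception, with 15 crossings, turned up in the tabulation of Hoste, Thistlethwaite and Weeks \cite{HTW}. Stoimenow \cite{St,St2} then settled problem 1.66 of \cite{Ki} by giving one prime amphicheiral knot for each odd $n\ge 15$. He excludes smaller diagrams through invariants of semiadequate links and a case analysis completed by computer. His knots are negative amphicheiral. Kadokami and Kobatake \cite{KK}, who used them to construct amphicheiral links of odd crossing number, proved that they are not invertible. We know of no earlier lower bound on the number of such knots that grows with odd $n$, and of no earlier example of a positive or fully amphicheiral knot of odd crossing number.

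Hyperbolic knots are prime. Using \cite{St} for $15\le n<n_0$, we obtain

\begin{corr}
There is a constant $C>0$ such that for every $n\ge 15$ there are at least $C\cdot 2^{n/6}$ prime amphicheiral knots of crossing number $n$.
\end{corr}

Neither $n_0$ nor the rates of growth are claimed to be optimal, and we say nothing new about small crossing numbers. The proof has three parts.

\emph{Colorings.} Let $r(K)$ be the dimension of the first homology over $\bF_3$ of the double branched cover of a knot $K$. In \S\ref{Scol} we prove $c(K)\ge 3r(K)$. Since $r(K)$ is smaller than the bridge number $b(K)$, this is predicted by Fox's conjecture $c(K)\ge 3(b(K)-1)$; see \cite{Mu2}. We also show that if $c(K)-3r(K)$ is bounded, then all but boundedly many crossings of a minimal diagram of a prime knot $K$ lie in visible sums of 3-crossing rational tangles (proposition \ref{stab}). The argument propagates colors through a diagram, an idea which also underlies the Wirtinger number of \cite{BKVV}.

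\emph{Examples.} In \S\ref{Sex} we describe an amphicheiral non-orientable surface, which lies flat in the projection plane except for one half twist. We cover it by touching circles, and put a long Montesinos tangle at each point of contact. The resulting knots have bounded $c-3r$.

\emph{Minimality.} By \S\ref{Scol} and the theory of Bonahon and Siebenmann, a part of each Montesinos tangle is visible in any minimal diagram. In \S\ref{Smain} we reconnect the strands at these places and obtain a link. Its linking numbers and alternating sublinks account for all crossings but one. (Counts of this kind occur for links in \cite{KK,MSS}.) The last crossing is forced by the non-orientability of the surface.

\section{Basic preliminaries}

\subsection{Diagrams and colorings}

We regard a link diagram $D$ as a 4-valent graph in $S^2$, with $c(D)$ vertices. An edge is \emph{alternating} if it passes over at one end and under at the other. For a set $X$ of crossings, $\partial X$ is the number of edges with exactly one end in $X$. This number is even. A connected diagram is \emph{prime} if $\partial X\ge4$ for every non-empty proper subset $X$. Otherwise it is the connected sum of two connected diagrams with fewer crossings. Minimal diagrams of prime knots are prime. A prime diagram with at least 3 crossings has no loops, cut vertices or triple edges. Each of its faces is bounded by a cycle, and each double edge bounds a bigon face.

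A \emph{coloring} assigns elements of $\bF_3$ to the arcs of $D$, so that at each crossing the two under-arcs sum to twice the over-arc. Let $r(D)+1$ be the dimension of the space of colorings. Then $r$ is a link invariant. It is additive under connected sum, and is not changed by a \emph{3-move}, the insertion of three half twists; see \cite{Pr}.

A \emph{face coloring} is a function $u$ from the faces to $\bF_3$ such that
\begin{equation}\label{dehn}
u(f_1)+u(f_2)=u(f_3)+u(f_4)
\end{equation}
at each crossing, where $f_1,f_2$ border one half of the over-strand and $f_3,f_4$ the other. Giving each edge the sum of its two faces yields a coloring. The face colorings form a space of dimension $r(D)+2$, and those vanishing on two faces with a common edge form a space of dimension $r(D)$. Switching all crossings corresponds to negating $u$ on one checkerboard class.

Colorings modulo constants form the group $H^1(\Sigma;\bF_3)$, where $\Sigma$ is the double branched cover. A coloring is constant on a tangle exactly when its class vanishes on the preimage of that tangle. We say that a class is \emph{supported in} a tangle if it vanishes over the complementary ball. This notion does not depend on a diagram.

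\subsection{Tangles}\label{Stan}

Rational tangles are denoted by their fractions and drawn in minimal alternating form. The horizontal and the vertical crossingless tangle are $0$ and $\infty$, and $+$ is the horizontal sum.

\begin{defi}
A \emph{Montesinos tangle} is, in this paper, a sum $x_1+\dots+x_k$ of $k\ge2$ rational tangles whose denominators are odd and at least 3. A \emph{column} is one of the 3-crossing tangles $\pm\frac13,\pm\frac23$. A \emph{double column} is a sum of two columns.
\end{defi}

Both strings of a Montesinos tangle run from left to right through all summands. We call the tangle \emph{odd} if the strings exchange top and bottom, and \emph{even} otherwise. This is the parity of the sum of the numerators.

A column is 3-move equivalent to $\infty$. So a Montesinos tangle with $k$ columns among its summands has at least $k-1$ independent colorings that vanish at its four ends. For a double column these colorings form a space of dimension exactly one.

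The double branched cover of a Montesinos tangle is Seifert fibered over a disk, with one singular fiber for each summand and with fiber slope $\infty$. Its boundary is incompressible. The one boundary slope that is rationally null-homologous in it is the number $x_1+\dots+x_k$, which we call the \emph{fraction} of the tangle.

We use two known facts. Reduced alternating diagrams are minimal \cite{Ka,Mu,Th}. The numerator closure of a Montesinos tangle with at least five summands is a hyperbolic link (\cite{Oe}; see also \cite[theorem 1.5]{FG}).

A \emph{Conway sphere} meets a knot transversely in four points. It is \emph{essential} if it is incompressible in the knot complement. We need the following part of the theory of Bonahon and Siebenmann. All isotopies preserve the knot.

\begin{theorem}[\cite{BS,BS2}]\label{BS}
A hyperbolic knot has a \emph{characteristic system} of disjoint essential Conway spheres, which is determined by the knot up to isotopy. Moreover:
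\begin{itemize}
\item[(a)] Every system of disjoint essential Conway spheres can be isotoped off the characteristic system.
\item[(b)] Suppose the knot contains a vertical sum of three Montesinos tangles, and that the boundary spheres of these tangles and of their sum are essential. Then each of the three tangles is a complementary piece of the characteristic system.
\item[(c)] A system of disjoint essential Conway spheres in a Montesinos tangle is isotopic to one in which each sphere encloses a sum of consecutive summands.
\item[(d)] An orientation preserving homeomorphism between Montesinos tangles preserves the slope $\infty$ and, up to reversal, the sequence of summands modulo $1$.
\end{itemize}
\end{theorem}

Part (b) is the case we need of the rule that a sphere between two Seifert fibered pieces is characteristic if their fiber slopes differ. Here these slopes are $\infty$ and $0$.

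\section{Colorings and the crossing number}\label{Scol}

\subsection{Diagrams without bigons}

A \emph{lens} is a pair of triangular faces with a common edge. It is bounded by two strands, each of which passes three of its crossings. We call it \emph{reducible} if one of these strands passes over at all three crossings, or under at all three. A third and a second Reidemeister move then remove two crossings, and leave the diagram connected.

\begin{prop}\label{poly}
Let $D$ be a prime diagram with $c\ge3$ crossings, without bigons and without reducible lenses. Then $r=r(D)$ satisfies $r+2\le 9(c-3r)$.
\end{prop}

We fix such a diagram for this subsection. Its graph is simple. Faces are \emph{adjacent} if they share an edge, and connectedness of a set of faces refers to adjacency. For a set $Z$ of faces, let $V(Z)$ be the space of face colorings that vanish on $Z$. Let $U(Z)\subset S^2$ be the union of the faces not in $Z$, taken with their boundaries.

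The \emph{closure} of a connected set $Z$ of at least two faces is its largest connected superset with the same space $V$. Let $Z$ be \emph{closed}, that is, equal to its closure. By \eqref{dehn}, no crossing has exactly three faces in $Z$. We call a crossing \emph{fresh}, \emph{touched} or \emph{done} if it has at most one, exactly two, or four faces in $Z$. Unless $Z$ contains all faces, a touched crossing exists. Indeed, some face of $Z$ has neighbors both inside and outside $Z$, and such a crossing lies on its boundary.

A \emph{step} consists in choosing a face $f\notin Z$ at a touched crossing, and passing to the closure $Z'$ of $Z\cup\{f\}$. It lowers $\dim V$ by one. We write $F=Z'\setminus Z$. A crossing is \emph{new} if it ceases to be fresh in the step, and \emph{finished} if it becomes done. Let $N$ be the number of new crossings. Note that at a crossing touched for $Z$, the two faces outside $Z$ are either both in $F$ or both not in $F$.

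\begin{lemma}\label{step}
Every step has $N\ge3$. If $N=3$, then one of the following holds.
\begin{itemize}
\item The step is \emph{simple}: exactly one crossing is finished, and the three new crossings become touched.
\item The step is \emph{terminal}: the faces in $F$ make up a connected component of $U(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Unless stated otherwise, `fresh' and `touched' refer to $Z$.

\smallskip\noindent\emph{1. Exposed lenses.}
Consider a lens bounded by a strand $q$ through crossings $x_1,x_2,x_3$ and a strand $p$ through $x_1,y,x_3$. Call it \emph{exposed} if its two faces are in $F$, and all faces at $x_1,x_2,x_3$ on the other side of $q$ are in $Z$. We show that an exposed lens is reducible, so that none exists.

Switching all crossings if necessary, assume that $p$ passes over at $y$. Take $u\in V(Z)\setminus V(Z')$. As $Z$ is closed, $u$ is non-zero on each face of $F$ adjacent to $Z$. Hence the edges $x_1x_2$ and $x_2x_3$ have non-zero colors $a_1$ and $a_3$. The three edges leaving $q$ on its other side have color $0$. The edges $x_1y$ and $yx_3$ have the same color $b$.

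For $i=1,3$, we have $b=0$ if $p$ passes over at $x_i$, and $b=2a_i\ne0$ if $q$ does. So if $b=0$, then $p$ passes over three times. If $b\ne0$, then $q$ passes over at $x_1$ and $x_3$, and $a_1=a_3$. It cannot pass under at $x_2$, since that would give $a_1+a_3=0$. In both cases the lens is reducible.

\smallskip\noindent\emph{2. Pieces.}
A \emph{chord} is an edge with no face in $Z$, both of whose ends are touched. Chords are disjoint. Cut $U(Z)$ along the chords, and at the touched crossings whose two faces in $Z$ are opposite. Since $Z$ is connected, the resulting \emph{pieces} are disks, and the cuts join them in the pattern of a forest. (A cycle would separate $Z$.) Let $a(P)$ be the number of neighbors of a piece $P$ in this forest.

Regard $P$ as a plane graph, and call the edges not on its boundary \emph{inner}. The vertices of $P$ are of three kinds.
\begin{itemize}
\item Vertices of degree 2, which we call \emph{corners}. Each cut contributes one corner or two adjacent corners.
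\item Vertices of degree 3. They are touched and lie on the boundary of $P$. The inner edge at such a vertex ends at a fresh crossing.
\item Vertices of degree 4. They are fresh and lie in no other piece.
\end{itemize}
Let $N(P)$ be the number of new crossings in $P$. A \emph{rim face} of $P$ is a face with an edge on the boundary of $P$. Call $P$ \emph{active} if it contains a face of $F$. As $Z'$ is connected, an active piece has a rim face in $F$. We call it \emph{full} if all its rim faces are in $F$, and \emph{partial} otherwise. If a corner of $P$ is finished, then the neighboring piece is active. In particular, all neighbors of a full piece are active.

Walk around a partial piece $P$. At two or more vertices the rim face changes between $F$ and its complement. Such a vertex has degree 4. It has exactly one face in $Z$ and exactly one in $F$, so it is new. We call it a \emph{transition}. Thus $N(P)\ge2$.

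\smallskip\noindent\emph{3. A full piece with $a(P)\le1$ has $N(P)\ge 3-a(P)$.}
All boundary vertices of $P$ are finished. Suppose the set $X$ of unfinished vertices of $P$ is not empty. At least four edges leave $X$, and each has both faces in $Z'$. No vertex of $X$ meets two of them. So $N(P)\ge4$.

We may therefore assume that all faces of $P$ are in $F$, so that $N(P)$ is the number of vertices of degree 4. Suppose that $N(P)+a(P)\le2$. A simple 2-connected outerplanar graph is a triangle or has two non-adjacent vertices of degree 2. Hence $P$ has an interior vertex $y$.

If there is a second vertex $y'$ of degree 4, then $P$ has no corners, and $y'$ is interior too. For otherwise an inner edge at $y'$ would join two boundary vertices, and the side of this edge not containing $y$ would contain a corner.

So at least three edges at $y$ end at vertices of degree 3. They cut $P$ into sectors. There are two adjacent sectors which contain neither $y'$ nor a corner. Such a sector has no further vertex, since the inner edge at that vertex would have to end at $y$. The two sectors thus form an exposed lens, a contradiction.

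\smallskip\noindent\emph{4. Conclusion.}
If there are several active pieces, then at least two of them have at most one active neighbor. Each of these two is partial, or full with $a(P)\le1$. So $N\ge4$.

Now let $P$ be the only active piece. Then no corner is finished. If $P$ is full, then $a(P)=0$. By part 3 we have $N\ge3$, and equality makes the step terminal.

Let $P$ be partial. Some touched crossing $x$ is finished, and it has degree 3. The other end $y$ of its inner edge is new. It is not a transition, since it has two faces in $F$. So $N\ge3$. Assume $N=3$, so that the new crossings are $y$ and two transitions. Then the inner edge at every finished touched crossing ends at $y$. If $y$ is not finished, only one edge at $y$ has both faces in $F$. Hence $x$ is the only finished crossing, and the step is simple.

Suppose finally that $y$ is finished. Each inner edge at $y$ has both faces in $F$. Its other end cannot be fresh, and so it is a finished vertex of degree 3. These edges cut $P$ into four sectors if $y$ is interior, and into three otherwise. The boundary edges of $P$ whose rim face is not in $F$ form one path between the two transitions. This path has no finished vertex, and so it lies in one sector. In any other sector, a further boundary vertex would be finished. It would then have degree 3 and be joined to $y$, which is impossible. So the other sectors are faces. We find an exposed lens if $y$ is interior, and a bigon otherwise. Both are excluded.
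\end{proof}

\begin{lemma}\label{comp}
A component of $U(Z')$ which is not a component of $U(Z)$ contains at least two new crossings.
\end{lemma}

\begin{proof}
Such a component meets a face $f\in F$. No crossing has exactly three faces in $Z'$, so the component contains an edge of $f$. Extend this edge to a maximal path on the boundary of $f$ along which the opposite faces are not in $Z'$. Since $f$ has a neighbor in $Z'$, this path has two distinct ends. They are touched for $Z'$, and lie on $f\notin Z$. So they are new.
\end{proof}

\begin{proof}[Proof of proposition \ref{poly}]
Let $Z_0$ be the closure of two adjacent faces. Perform steps $Z_0\subset Z_1\subset\dots\subset Z_r$ until all faces are reached. \emph{Whenever possible, choose a face that lies at two touched crossings.} Let $N_0\ge2$ be the number of crossings which are not fresh for $Z_0$, and let $N_j$ be the number of new crossings in step $j$. Then
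\[
\Delta:=c-3r=N_0+\sum_{j=1}^r(N_j-3).
\]
By lemma \ref{step}, at most $\Delta-2$ steps have $N_j\ge4$.

The argument for lemma \ref{comp} shows that $U(Z_0)$ has at most $N_0/2$ components. By that lemma, step $j$ raises the number of components by at most $\lfloor N_j/2\rfloor-1\le N_j-3$. A terminal step lowers it by one. So at most $N_0/2+(\Delta-N_0)\le\Delta-1$ steps are terminal. Altogether, at most $2\Delta-3$ steps are not simple.

Call a simple step \emph{good} if the next step is simple too. After a good step, by our rule of choice, no face outside $Z_j$ lies at two touched crossings. So the three new crossings of this step have six distinct faces outside $Z_j$. We assign these faces to the step. No face is assigned to two steps: after the later one, the crossing from the earlier one would still be touched, and the face would lie at two touched crossings. There are at most $c$ faces outside $Z_0$, and hence at most $c/6$ good steps.

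The last step is not simple. So every simple step which is not good is followed by a non-simple one, and
\[
r\le \frac c6+2(2\Delta-3)=\frac r2+\frac{25}{6}\Delta-6 .
\]
This gives $r+2\le9\Delta$.
\end{proof}

\subsection{The inequality}

For a connected diagram $D$ of a link with $\mu(D)$ components, put
\[
\delta(D)=c(D)+\mu(D)-1-3r(D).
\]

\begin{defi}
A \emph{cluster} is a set of at least three crossings, or a set of two crossings not joined by an alternating edge. The \emph{value} of a cluster $X$ is $3-\partial X/2$. Let $\phi(D)\ge0$ be the largest total value of a (possibly empty) family of disjoint clusters.
\end{defi}

\begin{theorem}\label{ineq}
Every connected diagram $D$ with at least one crossing satisfies
\[
\delta(D)\ge0\qquad\text{and}\qquad \phi(D)\ge r(D)+2-9\,\delta(D).
\]
In particular, $c(K)\ge3r(K)$ for every knot $K$.
\end{theorem}

\begin{proof}
We use induction on $c(D)$. The 1-crossing diagram and the Hopf diagram have $r=0$ and $\delta\ge1$. The prime 2-crossing diagram of the unlink has $r=1$ and $\delta=0$, and its crossings form a cluster of value 3. There remain four cases.

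\emph{Case 1.} $D=D_1\#D_2$. Both $r$ and $\delta$ are additive. Clusters of $D_i$ remain clusters in $D$. One edge of each $D_i$ is cut, which lowers the total value of a family in $D_i$ by at most 1. So $\phi(D)\ge\phi(D_1)+\phi(D_2)-2$, and the claim follows.

From now on $D$ is prime and $c(D)\ge3$.

\emph{Case 2.} $D$ has a bigon with alternating edges. A 3-move replaces it by a single crossing. The resulting diagram $D'$ is connected, with $r(D')=r(D)$ and $\mu(D')\le\mu(D)+1$. So $\delta(D')\le\delta(D)$. Replacing the single crossing by the two old ones turns clusters of $D'$ into clusters of $D$ of the same value. So $\phi(D)\ge\phi(D')$.

\emph{Case 3.} $D$ has a non-alternating bigon, or it has no bigon but a reducible lens. Let $D'$ arise by removing two crossings. It is connected; for the bigon this follows from the primeness of $D$. We have $\delta(D')=\delta(D)-2$, so it suffices to show $\phi(D)\ge\phi(D')-4$.

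Restoring a bigon cuts at most two edges, and costs at most 2 in value. For a lens, $D$ and $D'$ differ in a disk with six ends, in which $D'$ has two adjacent crossings and $D$ has four. If some clusters of a family in $D'$ meet this disk, unite them with each other and with all crossings in the disk. At most two clusters are united, and the sum of the numbers $\partial X$ grows by at most 2. The cost is at most 4.

\emph{Case 4.} $D$ has neither a bigon nor a reducible lens. Proposition \ref{poly} gives $r(D)+2\le9\delta(D)$, and both claims follow.
\end{proof}

\subsection{Nearly extremal diagrams}

\begin{prop}\label{stab}
Let $E$ be a minimal diagram of a prime knot, $r=r(E)$ and $\delta=c(E)-3r$. Then there are at least $(r-600\delta-1)/2$ disjoint disks in $S^2$, each of which meets $E$ in a double column.
\end{prop}

\begin{proof}
We may assume $r>600\delta+1$. Then $\phi(E)>3$ by theorem \ref{ineq}, so an optimal family consists of proper subsets of the set of crossings. As $E$ is prime, these have value at most 1. Hence there are $q\ge r-9\delta$ disjoint clusters with $\partial X=4$.

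None of them has two crossings, since it would be a non-alternating bigon. So at most $c(E)-3q\le28\delta$ of them have more than three crossings. We can thus select exactly $s=r-37\delta$ clusters of three crossings.

Such a cluster spans four edges. It contains a bigon, and after collapsing this bigon to a crossing it is again a bigon. So it is a rational tangle in a disk, and these disks can be chosen disjoint. By minimality of $E$ the tangle is alternating. Up to rotation it is therefore a column.

Replace each of the $s$ columns by the two arcs of its $\infty$ tangle. The new diagram has $112\delta$ crossings, and its colorings still form a space of dimension $r+1$. It has only $224\delta$ edges that end at crossings. So it contains $t\ge r-224\delta$ circles without crossings.

Since $\partial X=4$ for every column $X$, each of these circles contains arcs from at least two columns. Let $t_2$ of the circles contain exactly two arcs. From $2s\ge2t_2+3(t-t_2)$ we get
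\[
s-t_2\le3(s-t)\le561\delta .
\]
Consider a circle with exactly two arcs. Its two columns lie on the same side of it, since otherwise its two remaining edges would disconnect $E$. Its other side is empty. So the two columns form a double column.

The $s$ columns and $t_2$ circles are the vertices and edges of a graph of maximal degree at most 2. If this graph has a cycle, the cycle makes up all of $E$. Otherwise the graph consists of $s-t_2$ paths. In either case we can pair neighbors so that at most $561\delta+1$ columns are left over. At least $r-598\delta-1$ columns are paired.
\end{proof}

\section{Examples}\label{Sex}

\subsection{An amphicheiral surface}

Let $S^3=\{(z,w)\in\bC^2:|z|^2+|w|^2=1\}$. Consider the group $G=\{1,\tau,\rho_+,\rho_-\}$ with
\[
\tau(z,w)=(-z,w),\qquad \rho_\pm(z,w)=(\pm\bar z,-w).
\]
The map $\tau$ is the rotation about the circle $z=0$, which we call the \emph{axis}. The involutions $\rho_\pm$ reverse the orientation of $S^3$. The fixed points of $\rho_+$ are $(\pm1,0)$, and those of $\rho_-$ are $(\pm i,0)$. The annuli
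\[
A=\{z\in\bR,\ |\im w|\le\tfrac12\},\qquad
B=\{z\in i\bR,\ |\re w|\le\tfrac12\}
\]
are disjoint and $G$-invariant. Join them by a narrow $\tau$-invariant band $T_1$, whose core is the arc $\pi/6\le\arg w\le\pi/3$ of the axis. Its cross segments have direction $e^{i\theta}\bR$ in the $z$-plane, with $\theta$ increasing from $0$ at $A$ to $\pi/2$ at $B$. Let $T_2=\rho_+(T_1)=\rho_-(T_1)$. Along $T_2$ the angle $\theta$ goes from $0$ to $-\pi/2$. The surface $S=A\cup B\cup T_1\cup T_2$ is $G$-invariant.

To obtain a picture of $S$, rotate $B$ about the axis by an angle close to $-\pi/2$, letting the bands follow. Then project to the sphere $\im z=0$. Now $A$, $B$ and $T_1$ lie flat, and $T_2$ has one half twist. The annulus $B$ passes over $A$ around $(1,0)$, and under $A$ around $(-1,0)$. All diagrams below refer to this projection.

\subsection{Templates and their fillings}

We draw seven disjoint \emph{main circles} on $S$; see figure \ref{fig}. In $A$, let $\alpha_1,\alpha_2$ be given by $\im w=\frac14,-\frac14$. In $B$, let $\beta_1,\beta_0,\beta_2$ be given by $\re w=\frac14,0,-\frac14$. Let $\gamma_i$ be the boundary of a slightly shrunk copy of $T_i$.

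\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray!60] (0,0) circle (3);
\foreach \ang in {0,180}{
 \begin{scope}[rotate=\ang]
  \draw[very thick] (-2.905,0.75)--(2.905,0.75);
  \draw[very thick] (0.75,-2.905)--(0.75,2.905);
  \draw[very thick] (33:3)--(33:2.45) arc (33:57:2.45)--(57:3);
  \begin{scope}[very thick,densely dotted]
   \draw (14.5:3) arc (14.5:33:3);
   \draw (33:2.6)--(2.18,0.75);
   \draw (2.55,0.75)--(2.55,-0.75);
   \draw (57:3) arc (57:75.5:3);
   \draw (57:2.6)--(0.75,2.18);
   \draw (0.75,2.55)--(0,2.55);
   \draw (90:3) arc (90:104.5:3);
  \end{scope}
 \end{scope}}
\draw[very thick] (0,-3)--(0,3);
\node at (-3.25,0.78) {$\alpha_1$};
\node at (3.25,-0.78) {$\alpha_2$};
\node at (0.85,-3.2) {$\beta_1$};
\node at (0,-3.3) {$\beta_0$};
\node at (-0.85,-3.2) {$\beta_2$};
\node at (45:2.15) {$\gamma_1$};
\node at (225:2.15) {$\gamma_2$};
\end{tikzpicture}
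\caption{\label{fig}Schematic images of the main circles (solid) and the principal rungs (dotted) under $(z,w)\mapsto w$. The boundary of the disk is the axis. A dotted arc in the interior stands for two rungs interchanged by $\tau$. Both $\rho_\pm$ act on the picture by a half turn.}
\end{figure}

We join the main circles by disjoint arcs in $S$, the \emph{principal rungs}. Their ends are called \emph{feet}. A \emph{pair} means two rungs interchanged by $\tau$. Take
\begin{itemize}
\item[(R1)] the rung from $\gamma_1$ to $\alpha_1$ along the axis, and a pair from $\gamma_1$ to $\alpha_1$, one on either side of it;
\item[(R2)] a pair from $\alpha_1$ to $\alpha_2$, with feet on $\alpha_1$ in the two gaps between the feet of (R1);
\item[(R3)] the rung from $\gamma_1$ to $\beta_1$ along the axis, and a pair from $\gamma_1$ to $\beta_1$, one on either side of it;
\item[(R4)] a pair from $\beta_1$ to $\beta_0$, with feet on $\beta_1$ in the two gaps between the feet of (R3);
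\item[(R5)] the rung from $\beta_0$ to $\beta_2$ along the axis, near $w=i$;
\end{itemize}
and the images of these 11 rungs under $\rho_\pm$. All rungs stay close to the axis, away from the places where $A$ and $B$ overlap in the projection. Call two main circles \emph{neighbors} if they are consecutive in one of the chains
\begin{equation}\label{chains}
\gamma_1,\ \alpha_1,\ \alpha_2,\ \gamma_2
\qquad\text{and}\qquad
\gamma_1,\ \beta_1,\ \beta_0,\ \beta_2,\ \gamma_2 .
\end{equation}
The principal rungs have the following properties.
\begin{itemize}
\item[(P1)] They join only neighbors, and any two neighbors are joined by at least three of them.
\item[(P2)] On each $\alpha_i$ and each $\beta_j$ there are four feet which, in their cyclic order, lead alternately to the two neighbors.
\item[(P3)] The rungs on the axis join the main circles in the pattern of a spanning tree.
\end{itemize}

Next add on both sides of each principal rung a close parallel rung, called a \emph{guard}. Then replace each of the 66 rungs by a chain of two small circles in $S$, its \emph{beads}. The two beads touch each other, and each touches one of the two main circles. All this is done $G$-equivariantly. The points of contact are called \emph{slots}. Each rung has two \emph{end slots} and one \emph{middle slot}.

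The union of all main circles and beads is a 4-valent spatial graph, the \emph{odd template}. It has 198 slots. Its diagram has 13 crossings: two for each of the six Hopf links $\alpha_i\cup\beta_j$, and one self-crossing of $\gamma_2$. The \emph{even template} consists only of $\beta_1,\beta_0,\beta_2$ and the beads between them. Its diagram has no crossings, and (P3) holds for it as well. Let $\Gamma$ be either template.

\begin{lemma}\label{graph}
The graph $\Gamma$ is 4-edge-connected, and so has no loop or cut vertex. The edges without undercrossings form a connected subgraph $\Gamma_0$ containing all slots. The exterior of $\Gamma$ is a handlebody.
\end{lemma}

\begin{proof}
An edge cut contains an even number of edges from each main circle and each bead. So a cut with fewer than four edges consists of two edges of one such circle $Y$. Every slot lies on a circle other than $Y$, and the union of these other circles is connected. The only exception is $Y=\beta_0$ in the even template, where (P2) shows that two edges do not suffice.

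Each circle has at most one edge with undercrossings, which gives the second claim. Such an edge has no overcrossings. Thus $\Gamma$ is a connected plane graph $\Gamma_0$, together with trivial arcs in the ball below the projection sphere. Its exterior is the union of a ball and a handlebody along disjoint disks, the faces of $\Gamma_0$.
\end{proof}

We replace a small ball around each slot by a tangle. The surface $S$ serves as its projection plane, and the common tangent of the two circles as its horizontal direction. We use the word `slot' also for this ball.

\begin{defi}\label{adm}
Let $k_0=400\,000$. A filling of the slots of $\Gamma$ by Montesinos tangles is \emph{admissible} if the following holds.
\begin{itemize}
\item[(F1)] In each slot there are at least $k_0$ summands, and they have the same sign.
\item[(F2)] In the end slots all summands are $\pm\frac13$. In the middle slots all summands are columns, with at most two exceptions in total. An exceptional summand is, up to sign, one of $\frac35,\frac15,\frac3{11},\frac17,\frac3{17}$.
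\item[(F3)] The tangle is even in the middle slots of the rungs off the axis, and odd in all other slots.
\end{itemize}
\end{defi}

The five exceptional tangles have $4,5,6,7,8$ crossings. If all tangles were even, the components of the link would be the main circles and the beads. By (P3) and (F3), the odd slots join these circles in the pattern of a spanning tree. So an admissible filling gives a knot. We denote it by $K$, and its diagram by $D$.

\subsection{Primeness and hyperbolicity}

\begin{lemma}\label{hyp}
The boundary spheres of the slots are essential, and $K$ is hyperbolic. In particular, $K$ is prime.
\end{lemma}

\begin{proof}
The double of the tangle in a slot is a Montesinos link with more than four summands, and so it is hyperbolic. The punctured boundary sphere of the slot is totally geodesic in it. Hence this sphere is incompressible in the exterior of the tangle, and this exterior contains no incompressible torus. Moreover, an incompressible annulus in it with boundary on the punctured sphere is parallel into that sphere, or is a tube around a string.

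A compressing disk outside the slots would extend to a sphere that meets $\Gamma$ in one vertex and has edges on both sides. Lemma \ref{graph} excludes this. So the slot spheres are essential, and $K$ is neither trivial nor a torus knot.

Take an incompressible torus in the exterior of $K$ which meets the slot spheres minimally. It lies neither in a slot nor in the exterior of $\Gamma$, which is a handlebody. So it is cut into annuli, and those in the slots are tubes around strings. Each other annulus is then bounded by two meridians. It caps off to a sphere that meets $\Gamma$ in two points of edges. By 4-edge-connectivity, one side of this sphere meets $\Gamma$ in a single arc. The arc is unknotted, since the exterior of $\Gamma$ has free fundamental group. Thus all annuli are tubes along $K$, and the torus is peripheral. By Thurston's theorem \cite{Thu}, $K$ is hyperbolic.
\end{proof}

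\begin{lemma}\label{slots}
\begin{itemize}
\item[(a)] Each slot is a piece of the characteristic system of $K$.
\item[(b)] A Montesinos tangle in $(S^3,K)$ with at least two columns cannot be disjoint from all slots.
\item[(c)] A homeomorphism between two knots given by admissible fillings maps slots to slots, up to isotopy.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The three slots of a rung form a vertical sum. Suppose its boundary sphere has a compressing disk. We can take this disk disjoint from the slot spheres. Compression gives two spheres, each meeting $\Gamma$ in two points, and one of them has slots on both sides. This contradicts lemma \ref{graph}. So theorem \ref{BS}(b) applies.

(b) The tangle supports a non-zero class in $H^1(\Sigma;\bF_3)$. If it missed all slots, this class would give a non-constant coloring of $D$ which is constant on each slot. But such a coloring is constant on $\Gamma_0$. The remaining edges pass only under $\Gamma_0$, so it is constant everywhere.

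(c) The image of a slot is a piece of the characteristic system. By (a), it is a slot or is disjoint from all slots. Now use (b).
\end{proof}

\section{Proof of main result}\label{Smain}

The main task is to prove

\begin{prop}\label{min}
For every admissible filling of either template, the diagram $D$ is minimal.
\end{prop}

Let $E$ be a minimal diagram of $K$. We show $c(E)=c(D)$ in the next three subsections.

\subsection{Locating the slots in a minimal diagram}

We identify a tangle in a disk of $E$ with the ball obtained by thickening this disk.

\begin{lemma}\label{vis}
There are disjoint double columns $W_v$ in $E$, one for each slot $v$, and an orientation preserving homeomorphism $h$ of $S^3$ with the following properties. It maps the knot of $E$ to the knot of $D$, and it maps $W_v$ to a sum $W'_v$ of two consecutive columns in the slot $v$.
\end{lemma}

\begin{proof}
Let $k$ be the total number of columns among the summands in all slots. Then $c(D)\le3k+16+13$, and $r(K)\ge k-198$ by \S\ref{Stan}. So
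\[
c(E)-3r(K)\le 29+3\cdot198=623 .
\]
By proposition \ref{stab}, $E$ has disjoint double columns which together contain at least
\begin{equation}\label{many}
k-198-600\cdot623-1=k-373\,999
\end{equation}
columns.

Let $W$ be one of them. Its boundary sphere is essential. For otherwise the complementary tangle would be rational, up to local knots. Then $K$ would have a connected summand $K_1$ made of $W$ and a rational tangle, with $1\le r(K_1)\le2$. Since $K$ is prime, we would have $K=K_1$, whereas $r(K)>2$.

Identify the knots of $E$ and $D$. By theorem \ref{BS}(a) and lemma \ref{slots}(a), we can isotope the boundaries of all the $W$ off the slot spheres. No $W$ contains a slot, because the classes supported in $W$ form a space of dimension one. No $W$ misses all slots, by lemma \ref{slots}(b). So every $W$ lies in a slot. By theorem \ref{BS}(c) and (d), after a further isotopy each $W$ consists of two consecutive columns.

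Every slot has at least $k_0-2$ columns. By \eqref{many}, every slot therefore contains some $W$.
\end{proof}

\subsection{Going over to a link}

By theorem \ref{BS}(d), $h$ acts on the boundary slopes of $W_v$ as $x\mapsto x+m_v$, for an integer $m_v$. It maps the fraction of $W_v$ to the fraction of $W'_v$. Let $\eps_v=\pm1$ be the sign of the summands in $v$. Then $\eps_vm_v\ge\frac23-\frac43$, and so
\[
\eps_vm_v\ge0 .
\]
Choose $j_v\in\{0,\eps_v\}$ so that the tangle in the slot $v$ becomes even when $W'_v$ is replaced by the integer tangle $j_v+m_v$. Make these replacements in $D$, and replace $W_v$ by the integer tangle $j_v$ in $E$. We obtain diagrams $D'$ and $E'$ whose links are identified by $h$, extended suitably over the balls $W_v$. We have
\begin{equation}\label{diff}
c(D')-c(E')=c(D)-c(E)+\sum_v|m_v|\ \ge\ c(D)-c(E).
\end{equation}

The components of this link correspond to the main circles and the beads, and we call them by the same names. Consider the following disjoint sets of crossings, in either diagram:
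\begin{itemize}
\item[(i)] for each end slot, the crossings between its bead and its main circle;
\item[(ii)] for each $i$ and $j$, the crossings between $\alpha_i$ and $\beta_j$;
\item[(iii)] for each rung, the crossings of the subdiagram formed by its two beads.
\end{itemize}
In $D'$ an end slot contains a sum of tangles $\eps_v/3$ and an integer tangle that is zero or has sign $\eps_v$. All its crossings are between its two strings, and have the same sign. So in $D'$ a set of type (i) or (ii) has exactly $2|\lk|$ elements, where $\lk$ is the linking number of the two components. In $D'$ the subdiagram in (iii) is the numerator closure of the middle slot, which is reduced and alternating. Therefore each of the sets has at least as many elements in $E'$ as in $D'$.

For the even template these sets contain all crossings of $D'$. Then \eqref{diff} proves proposition \ref{min}.

For the odd template they miss only the self-crossing of $\gamma_2$. Assume from now on that $c(E)<c(D)$. Then all our estimates are equalities, and we conclude:
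\begin{equation}\label{tight}
\parbox{0.8\textwidth}{\emph{Every crossing of $E'$ is of type \textup{(i)}, \textup{(ii)} or \textup{(iii)}, and the crossings in one set of type \textup{(i)} have the same sign.}}
\end{equation}
In particular, the main circles are simple closed curves in $E'$. They are disjoint, except that the $\alpha_i$ cross the $\beta_j$.

\subsection{The last crossing}

Each ball $W_v$ contains one arc of each of the two circles that touch at $v$. The balls cut a main circle into \emph{segments}, and occur along it in the same cyclic order as the slots of the template.

\begin{lemma}\label{conf}
Let the bead $X$ touch the main circle $Y$ at the slot $v$. In $E'$, the bead $X$ crosses no segment of $Y$ except the two that end at $W_v$.
\end{lemma}

\begin{proof}
Let $e$ be another segment. Its ends lie at end slots of two rungs, both different from the rung of $X$. The six main circles other than $Y$ are connected to each other by rungs that do not end on $Y$. So we can complete $e$ to a closed curve $\zeta$, which runs along the link and changes components inside the balls. We can do this so that $\zeta$ uses no other segment of $Y$, neither bead of the rung of $X$, and no ball that meets $X$.

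In $D'$ the projection of $h(\zeta)$ is disjoint from that of $X$. So $\lk(\zeta,X)=0$. In $E'$, by \eqref{tight}, all crossings of $\zeta$ with $X$ lie on $e$ and have the same sign. Hence there are none.
\end{proof}

Consider a principal rung between $Y$ and $Y'$. In $E'$ the projections of its two beads form a connected set which meets $Y$ and $Y'$. Choose in this set an arc from $Y$ to $Y'$ whose interior misses both. By \eqref{tight}, these arcs are pairwise disjoint, and each meets the main circles only in its ends. By lemma \ref{conf}, the end on $Y$ lies between the balls of the two guards of the rung. So the ends of the arcs have, on each main circle, the same cyclic order as the feet of the principal rungs.

Let $Y$ be one of the $\alpha_i$ or $\beta_j$. Its two neighbors are disjoint from $Y$ and from each other. By (P2), they are joined to $Y$ by disjoint arcs with alternating ends. So they lie on opposite sides of $Y$. Thus \emph{each of the chains \eqref{chains} is a nested sequence of simple closed curves in $E'$}.

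For neighbors $Y$ and $Y'$, an orientation of $Y$ determines a cyclic order of the principal rungs between them. By (P1), exactly one orientation of $Y'$ determines the same cyclic order. This rule for transporting orientations depends only on the orders of the feet. In a plane drawing in which $Y$, $Y'$ and the rungs between them do not cross, it gives the orientation of $Y'$ homologous to that of $Y$ in the annulus between them.

Now orient $\gamma_1$, and transport this orientation to $\gamma_2$ along each chain \eqref{chains}. Since both chains are nested in $E'$, both results are homologous to $\gamma_1$ in the annulus between $\gamma_1$ and $\gamma_2$. So the two transports agree.

On the other hand, remove the half twist from $T_2$ in the diagram of the template. In the resulting plane drawing both chains are nested, so the two transports agree for this modified template. Restoring the half twist reverses the order of the feet at the $B$-end of $\gamma_2$ relative to those at its $A$-end, and changes no other order. So for the odd template the two transports disagree.

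This contradiction proves proposition \ref{min}.\qed

\subsection{Concluding part: symmetries and counting}

\begin{proof}[Proof of theorem \ref{main}]
Use the odd template if $n$ is odd, and the even template if $n$ is even. Put $\rho=\rho_-$ in case (a), and $\rho=\rho_+$ in cases (b) and (c).

\smallskip\noindent\emph{The fillings.}
First fill each slot with $\pm(\frac13+\dots+\frac13)$, taking $k_0$ or $k_0+1$ summands as (F3) requires. No slot is fixed by $\rho_\pm$. So we can choose the signs so that $\tau$ preserves them and $\rho_\pm$ reverse them.

Next replace the tangle in the middle slot of the principal rung (R5) by
\begin{equation}\label{var}
x_1+\dots+x_l+y+x_{l+1}+\dots+x_{2l},
\end{equation}
and make the corresponding change in the $\rho$-image of this slot. Here $x_i\in\{\frac13,\frac23\}$, and an even number of the $x_i$ equal $\frac13$. The summand $y$ is the one among $\frac13,\frac35,\frac15,\frac3{11},\frac17,\frac3{17}$ which has $j$ crossings, where $3\le j\le8$. The tangle \eqref{var} is odd.

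In case (c) we require $x_i=x_{2l+1-i}$. In cases (a) and (b) we instead take one rung of (R4) and its two guards, and \emph{mark} their three end slots on $\beta_1$. We give these slots $k_0+3$, $k_0+5$ and $k_0+7$ summands, and do the same for their $\rho$-images.

The diagram $D$ has $n_1+12l+2j$ crossings. Here $n_1$ does not depend on \eqref{var}, has the parity of $n$, and satisfies
\[
n_1\le13+198\cdot3(k_0+7)<2.4\cdot10^8 .
\]
So we can choose $j$ and $l$ with $c(D)=n$, and then
\begin{equation}\label{lbig}
l\ge\frac{n-n_0}{12}+4\cdot10^6 .
\end{equation}
The filling is admissible. By lemma \ref{hyp} and proposition \ref{min}, $K$ is a hyperbolic knot of crossing number $n$.

\smallskip\noindent\emph{The symmetry type.}
The knot $K$ is invariant under $\rho$. In a slot on the axis, $\tau$ is the half turn about the vertical axis of the tangle. Every rational tangle can be placed invariantly under this half turn, and hence so can every palindromic sum. So in case (c), $K$ is invariant under all of $G$.

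The two fixed points of $\rho_-$ lie on $\beta_0$, and hence on $K$. So $\rho_-$, when it is a symmetry, reverses the orientation of $K$. The fixed points of $\rho_+$ are not on $K$. So $\rho_+$, when it is a symmetry, acts freely on $K$ and keeps its orientation. This gives the claimed kinds of amphicheirality.

In cases (a) and (b), let $g$ be a homeomorphism of $(S^3,K)$ that preserves the orientation of $S^3$. A marked slot shares its number of summands only with its $\rho$-image, and $\frac13\not\equiv-\frac13$ modulo $1$. By lemma \ref{slots}(c) and theorem \ref{BS}(d), we may assume that $g$ maps each marked slot to itself.

A marked slot is odd, and the middle slot of its rung is even. So $K$ passes through the marked slot, runs once around its bead, and passes through the slot again. The visits of $K$ to the three marked slots therefore form a cyclic word $ppqqss$. This word differs from its reverse. Hence $g$ keeps the orientation of $K$, and $K$ is not invertible.

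\smallskip\noindent\emph{The number of knots.}
There are $2^{2l-1}$ choices for \eqref{var} in cases (a) and (b), and $2^l$ in case (c). By lemma \ref{slots}(c) and theorem \ref{BS}(d), $K$ determines the collection of the sequences of summands in its slots, modulo $1$ and up to reversal. So at most $2\cdot198<2^9$ choices give the same knot. We obtain at least $2^{2l-10}$ knots in cases (a) and (b), and at least $2^{l-9}$ in case (c). By \eqref{lbig}, the theorem follows.
\end{proof}

Our method needs long tangles, and it does not reach the range of the knot tables. It leaves open

\begin{question}
What is the smallest odd crossing number of a positive amphicheiral knot, and of a fully amphicheiral knot? Does every symmetry group of an amphicheiral hyperbolic knot occur in odd crossing number?
\end{question}

\end{document}
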